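\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ub}{\overline{u}}
\newcommand{\vb}{\overline{v}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}

\title{Generalised solutions with small or vanishing mass defect\\ for systems with taxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parabolic-parabolic chemotaxis systems with a continuous sensitivity and integrable data are known to have global generalised supersolutions, in which part of the population may be replaced by a measure of unknown size. It is shown that this measure can be kept arbitrarily small, for every sensitivity and in every dimension. Under mass-critical growth, which covers the planar Keller--Segel model, the measure is removed altogether. In this case there is also a global renormalised solution which is regular except at finitely many times; for the planar Keller--Segel model each of these times costs a mass of at least $4\pi/\chi$. Finally, weak-strong uniqueness and stability are proved for all supersolutions.
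\end{abstract}

\section{Introduction}
The Keller--Segel model \cite{KS} describes cells of density $u$ which follow the gradient of a signal $v$ that they produce. We study it in the general form
\begin{equation}\label{KS}
\begin{aligned}
&\partial_tu=\nabla\cdot(\nabla u-c(u,v)\nabla v)&&\text{in }\R^+\times\Omega,\\
&\partial_tv=\Delta v-v+u&&\text{in }\R^+\times\Omega,\\
&\partial_\nu u=\partial_\nu v=0&&\text{on }\R^+\times\partial\Omega,\\
&u(0,\cdot)=u_0,\quad v(0,\cdot)=v_0&&\text{in }\Omega,
\end{aligned}
\end{equation}
where $\Omega\subset\R^N$ is a smooth bounded domain and $c(u,v)=\chi(u,v)u$. A positive constant $\chi$ gives the \emph{minimal model}, whose classical solutions can blow up in finite time both for $N=2$ \cite{HV} and for $N\ge3$ \cite{W13}.

What happens afterwards is best understood for planar parabolic-elliptic variants, where measure-valued continuations exist \cite{DS,LSV}. For the fully parabolic minimal model, radial solutions have been continued in a renormalised sense \cite{W20}. Without symmetry, the available general result is due to Zhigun \cite{Z}. Building on the supersolution concepts of \cite{W15,LW}, she constructed global generalised supersolutions for every continuous $\chi$ and all integrable data. Her $v$-equation contains an additional nonnegative measure $\mu$, the \emph{defect}, with
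\[
\|u(t)\|_{L^1(\Omega)}+\mu(t)(\Ob)=\|u_0\|_{L^1(\Omega)} .
\]
This result leaves three questions. First, $\mu$ is bounded only by the total mass; later work dispenses with it when a superlinear degradation term is added \cite{W23,Fu}. Second, the $u$-equation is replaced by an inequality. Third, a supersolution is identified with the classical solution only if it is already known to be smooth.

We address all three.
\begin{itemize}
\item For every continuous $\chi$, every $N$ and every $\delta>0$, the existence theorem of \cite{Z} holds with the additional conclusion $\mu(t)(\Ob)<\delta$ (Theorem~\ref{ThSmall}).
\item If $N\ge2$ and $|c(u,v)|\le K(1+u)^{2/N}$, it holds with $\mu=0$. If mass is allowed to leave the system at blow-up times, there is moreover a solution with $\mu=0$, with equality in place of the inequality, and with finitely many singular times (Theorem~\ref{ThZero}). This covers every bounded $\chi$ in the plane, without symmetry or smallness assumptions.
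\item For $\chi\in C^1$, every supersolution coincides with a sufficiently regular classical solution for as long as the latter exists (Theorem~\ref{ThWS}).
\end{itemize}
We do not know whether $\mu=0$ can be achieved for every $\chi$, in particular for the minimal model with $N\ge3$. Letting $\delta\to0$ does not settle this, because concentration may reappear in the limit.

The existence proofs restart the solution when too much mass has concentrated, and we do not claim that the result is a limit of regularised problems. Restarting was used in \cite{FJL} to make the energy defect of the Euler system small. The pattern of Theorem~\ref{ThZero}(b) is that of Struwe's harmonic map flow \cite{St}. That blow-up under critical growth requires concentration is known for classical solutions of the minimal model, see \cite{NSS,Cao}, and \cite{HW} for recent results. Smoothing of $L^1\times W^{1,2}$ data in the presence of logistic terms was shown in \cite{La}; here both components are merely integrable, which is all we know at a blow-up time. The uniqueness proof follows the relative entropy method with truncations \cite{Fi,CJ}, with the mass in the role that the energy has for dissipative measure-valued solutions \cite{BF}. The new observation is that a single inequality from \cite{Z}, suitably weighted and added to the mass bound, already forms a coercive relative entropy.

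Section~\ref{SecPre} collects preliminaries, and Section~\ref{SecSol} contains the solution concept and the theorems. Section~\ref{SecProp} derives properties shared by all supersolutions, and Section~\ref{SecReg} treats the regularised problems. The existence theorems are proved in Section~\ref{SecEx}, and weak-strong uniqueness in Section~\ref{SecCl}.

\section{Preliminaries}\label{SecPre}
\begin{notation}
We write $z=(u,v)$, $z_0=(u_0,v_0)$, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and
\[
m:=\|u_0\|_1,\qquad \hat m:=\max\{m,\|v_0\|_1\}.
\]
Given $n,l\in\N$, we put $\ub:=(n-u)_+$ and $\vb:=(l-v)_+$. The Radon measures on $\Ob$ are denoted by $\cM(\Ob)$, the nonnegative ones by $\cM_+(\Ob)$, and $|\mu(t)|:=\mu(t)(\Ob)$. Constants $C$ may change from line to line.
\end{notation}

\subsection{The heat semigroup}
The Neumann heat semigroup is positive and contractive on each $L^p(\Omega)$. There is $C_0=C_0(\Omega)$ such that for $0<t\le1$, and for vector fields $X$ with $X\cdot\nu=0$,
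\begin{align}
\|e^{t\Delta}f\|_\infty&\le C_0t^{-N/2}\|f\|_1,\label{h1}\\
\|\nabla e^{t\Delta}f\|_\infty&\le C_0t^{-1/2}\min\{\|f\|_\infty,\;t^{-N/2}\|f\|_1\},\label{h2}\\
\|e^{t\Delta}\nabla\cdot X\|_\infty&\le C_0t^{-1/2}\|X\|_\infty .\label{h3}
\end{align}
See \cite[Lemma 1.3]{W10}; \eqref{h3} is dual to the gradient estimate in $L^1$. By duality, weak solutions of the linear Neumann problem with measure data are unique. Thus the solution of $\partial_tv=\Delta v-v+f$, $v(0)=v_0$, is
\begin{equation}\label{Duh}
v(t)=e^{t(\Delta-1)}v_0+\int_0^te^{(t-s)(\Delta-1)}f(s)\,ds .
\end{equation}
The map $t\mapsto e^{t\Delta}\in\mathcal L(\cM(\Ob),L^1(\Omega))$ is bounded and continuous for $t>0$. Hence the functions \eqref{Duh} are equicontinuous in $L^1(\Omega)$ on bounded time intervals when $v_0$ ranges over a compact subset of $L^1(\Omega)$ and $\|f(s)\|_{\cM(\Ob)}$ is uniformly bounded.

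\subsection{Couplings of the two components}
For $G\in C^2([0,\infty)^2)$ and $\xi=(\xi_1,\xi_2)\in\R^N\times\R^N$ let
\begin{align*}
Q_G(z;\xi)&:=(G_{uu}\xi_1+G_{uv}\xi_2)\cdot(\xi_1-c\xi_2)+(G_{uv}\xi_1+G_{vv}\xi_2)\cdot\xi_2,\\
J_G(z;\xi)&:=G_u(\xi_1-c\xi_2)+G_v\xi_2,
\end{align*}
with all coefficients evaluated at $z$. We omit the arguments when $\xi=\nabla z$, and set
\[
\cR_G(z,\phi):=G(z)\partial_t\phi-Q_G\phi-J_G\cdot\nabla\phi+G_v(z)(u-v)\phi .
\]
By the chain rule, classical solutions of \eqref{KS} satisfy
\begin{equation}\label{chain}
\frac{d}{dt}\io G(z)\phi=\io\cR_G(z,\phi)\qquad\text{for all }\phi\in C^1 .
\end{equation}
Let $\cG^k$ consist of the sums $G_1(u,v)+G_2(v)$ with $G_1\in C_c^k([0,\infty)^2)$ and $G_2\in C^k_c([0,\infty))$. For $a,b>2$ and $M\ge0$, the class $\cG^2$ contains the coupling introduced in \cite{Z},
\begin{equation}\label{F}
F(u,v):=(M+\ub^a)\vb^b .
\end{equation}
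Note that $F_u\le0$ and $F_v\le0$. Also $F_v(u-v)\le|F_v|v\le C$, since $F_v=0$ for $v\ge l$.

\begin{lemma}\label{LemQ}
There is $M_1>0$, depending only on $a,b,n,l$ and a bound for $|c|$ on $[0,n]\times[0,l]$, such that the following holds for $M\ge M_1$. The function $F$ is convex, $D^2F$ is positive definite on $[0,n)\times[0,l)$, and
\begin{gather}
Q_F(z;\xi)\ge\tfrac12\left(F_{uu}|\xi_1|^2+F_{vv}|\xi_2|^2\right),\label{Q1}\\
|J_F(z;\xi)|^2+|D^2F(z)\xi|^2\le CQ_F(z;\xi).\label{Q2}
\end{gather}
\end{lemma}
\begin{proof}
We have $F_{uu}=a(a-1)\ub^{a-2}\vb^b$, $F_{uv}=ab\ub^{a-1}\vb^{b-1}$ and $F_{vv}\ge b(b-1)M\vb^{b-2}$. All terms containing $c$ vanish outside $[0,n)\times[0,l)$. Therefore, with $C$ independent of $M$,
\[
F_{uv}^2+c^2F_{uu}^2\le\frac CM F_{uu}F_{vv},\qquad |c|F_{uv}\le\frac CMF_{vv}.
\]
For large $M$ this gives the assertions on $D^2F$ and \eqref{Q1}. For fixed $M$, the second derivatives are bounded, $F_u^2\le CF_{uu}$, and $c^2F_u^2+F_v^2\le CF_{vv}$. This yields \eqref{Q2}.
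\end{proof}

\section{Generalised supersolutions to (\ref{KS})}\label{SecSol}
Our standing assumptions are those of \cite{Z}:
\begin{equation}\label{ass}
c(u,v)=\chi(u,v)u,\qquad\chi\in C([0,\infty)^2),\qquad 0\le u_0,v_0\in L^1(\Omega),\qquad u_0,v_0\not\equiv0 .
\end{equation}

\begin{definition}[Supersolution]\label{Def}
Let $a,b>2$ and $M:\N\times\N\to[0,\infty)$. Let
\[
0\le u\in L^\infty(\R^+;L^1(\Omega)),\quad 0\le v\in L^1_{loc}([0,\infty);W^{1,1}(\Omega)),\quad \mu\in L^\infty_{w-*}(\R^+;\cM_+(\Ob)).
\]
The triple $(u,v,\mu)$ is a \emph{supersolution} with parameters $(a,b,M)$ if for all $n,l\in\N$, with $F$ given by \eqref{F} for $M=M(n,l)$:
\begin{enumerate}
\item[(i)] $\ub^a\vb^b,\ \vb^b\in L^2_{loc}([0,\infty);H^1(\Omega))$;
\item[(ii)] for all $0\le\phi\in C^1_c([0,\infty)\times\Ob)$,
\begin{equation}\label{ineq}
\io F(z_0)\phi(0)+\int_0^\infty\!\!\io\cR_F(z,\phi)\ge0;
\end{equation}
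\item[(iii)] for all $\phi\in C^1_c([0,\infty)\times\Ob)$,
\[
\io v_0\phi(0)+\int_0^\infty\!\!\io\big(v\partial_t\phi-\nabla v\cdot\nabla\phi+(u-v)\phi\big)+\int_0^\infty\!\!\int_{\Ob}\phi\,d\mu(t)\,dt=0;
\]
\item[(iv)] $\|u(t)\|_1+|\mu(t)|\le m$ for a.a.\ $t>0$.
\end{enumerate}
It is \emph{conservative} if equality holds in (iv). It is a \emph{renormalised solution} if $\mu=0$ and \eqref{ineq} holds with equality for every $G\in\cG^2$ in place of $F$ and every $\phi\in C^1_c([0,\infty)\times\Ob)$.
\end{definition}

\begin{remark}[Gradients]\label{RemGrad}
For large $n,l$, any $G\in\cG^1$ is a $C^1$ function of $(\ub^a\vb^b,\vb^b)$ with bounded derivatives. So (i) gives $G(z)\in L^2_{loc}([0,\infty);H^1(\Omega))$. On $\{z\in[0,j]^2\}$ we define $\nabla u:=\nabla G(z)$, where $G\in\cG^1$ equals $u$ on $[0,j]^2$. This is consistent by the locality of weak gradients, and the chain rule holds for all $G\in\cG^1$. For $G\in\cG^2$, it follows that $Q_G\in L^1$ and $J_G\in L^2$ on bounded time intervals.
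\end{remark}

\begin{remark}[Relation to \cite{Z}]
The conservative supersolutions are the generalised supersolutions of \cite[Section 3]{Z}, where the spatial test function is to be supplied in the initial term of the inequality. That paper uses product test functions, from which general ones follow by mollification in time. It also lists two requirements which are automatic. The local boundedness of $1/v$ for $t>0$ follows from \eqref{Duh}. The boundary conditions concern the fields $X=\int\psi J_F\,dt$ and $X=\int\psi\nabla v\,dt$, where $\psi\in C^1_c([0,\infty))$. By (ii), (iii) and the Riesz theorem, each admits $\lambda\in\cM(\Ob)$ with $\io X\cdot\nabla\varphi+\int_{\Ob}\varphi\,d\lambda=0$ for all $\varphi\in C^1(\Ob)$. This is the Gauss--Green form of the boundary conditions used in \cite{Z}.
\end{remark}

The construction in \cite{Z} works for any $M>M_*$, where
\[
M_*(n,l):=\frac{ab}{4(a-1)(b-1)}\max_{[0,n]\times[0,l]}\left\{\frac{(a-1)^2}{b^2}c^2\ub^{a-2}\vb^2+4\frac{a+b-1}{ab}\ub^a\right\}.
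\]
Our first result improves its conclusion under the same hypotheses.

\begin{theorem}[Arbitrarily small defect]\label{ThSmall}
Assume \eqref{ass}, and let $a,b>2$ and $M>M_*$. For every $\delta>0$ there is a conservative supersolution with parameters $(a,b,M)$ such that $|\mu(t)|<\delta$ for a.a.\ $t>0$.
\end{theorem}

\begin{remark}[The order of quantifiers]
For smooth $z$ and $\mu=\zeta\,dx$, inequality \eqref{ineq} permits a sink of size up to $\frac ba(M+\ub^a)\ub^{1-a}\vb^{-1}\zeta$ in the $u$-equation \cite[Section 6]{Z}. The defect thus weakens both equations, and it matters that $M$ is fixed before $\delta$.
\end{remark}

We call $(u,v,\mu)$ \emph{regular} on an open interval $I$ if $\mu=0$ there, $u,v,\nabla v$ are bounded on compact subsets of $I\times\Ob$, and $u,v\in C(I;L^2(\Omega))\cap L^2_{loc}(I;H^1(\Omega))$ solve the equations and boundary conditions of \eqref{KS} in the usual weak sense. Then $\partial_tz\in L^2_{loc}(I;H^1(\Omega)^*)$, so \eqref{chain} holds on $I$. If $\chi\in C^2$, a regular solution is classical on $I$ by parabolic regularity theory \cite{LSU}.

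\begin{theorem}[No defect under critical growth]\label{ThZero}
Let $N\ge2$ and $K>0$. There is $\delta_0=\delta_0(\Omega,K)>0$ with the following property. Assume \eqref{ass} and
\begin{equation}\label{crit}
|c(u,v)|\le K(1+u)^{2/N}\qquad\text{for all }u,v\ge0,
\end{equation}
and let $a,b>2$ and $M>M_*$.
\begin{enumerate}
\item[(a)] There is a conservative supersolution with parameters $(a,b,M)$ and $\mu=0$. It is regular outside a locally finite set of times.
\item[(b)] There is a renormalised solution which is regular on $(0,\infty)$ except at no more than $m/\delta_0$ times. The map $t\mapsto u(t)$ is continuous in measure. The mass $\|u(t)\|_1$ is constant between the exceptional times and drops by at least $\delta_0$ at each of them.
\item[(c)] For the minimal model with $N=2$, each drop in (b) is at least $4\pi/\chi$. Hence there are at most $\chi m/(4\pi)$ exceptional times.
\end{enumerate}
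\end{theorem}

Theorems~\ref{ThSmall} and~\ref{ThZero} are proved in Section~\ref{SecEx}. The last result requires nothing of the supersolution beyond Definition~\ref{Def}. Put $\omega(y):=\min\{|y|,|y|^2\}$ for $y\in\R^2$.

\begin{theorem}[Weak-strong uniqueness and stability]\label{ThWS}
Assume \eqref{ass} and $\chi\in C^1([0,\infty)^2)$. Let $Z=(U,V)\in C([0,T]\times\Ob)\cap C^{1,2}((0,T]\times\Ob)$ be a nonnegative classical solution of \eqref{KS}, with its own initial value $Z(0)$, such that
\begin{equation}\label{Lam}
\Lambda:=1+\|\partial_tZ\|_\infty+\|\nabla Z\|_\infty^2+\|\Delta Z\|_\infty\in L^1(0,T).
\end{equation}
Then every supersolution, with arbitrary parameters $(a,b,M)$, satisfies
\[
\io\omega\big(z(t)-Z(t)\big)+|\mu(t)|\le C\io\omega\big(z_0-Z(0)\big)\qquad\text{for a.a.\ }t\in(0,T),
\]
where $C$ depends only on $Z,T,c,a,b,M$. In particular, if $z_0=Z(0)$, then $z=Z$ and $\mu=0$ on $(0,T)$.
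\end{theorem}

Condition \eqref{Lam} only restricts the behaviour at $t=0$, and it holds if $Z\in C^{1,2}([0,T]\times\Ob)$. The proof is given in Section~\ref{SecCl}.

\section{Properties of all supersolutions}\label{SecProp}
Throughout this section $(u,v,\mu)$ is a supersolution.

\subsection{The \texorpdfstring{$v$}{v}-component}
\begin{lemma}\label{LemV}
We have $v\in C([0,\infty);L^1(\Omega))$ and $\|v(t)\|_1\le\hat m$. Inequality \eqref{ineq} remains true if $M$ is increased.
\end{lemma}
\begin{proof}
The first two claims follow from \eqref{Duh} with $f=u+\mu$. For the third it suffices to prove \eqref{ineq} with $g(v):=\vb^b$ in place of $F$. For $h>0$ the function $v^h:=e^{h\Delta}v$ is smooth in $x$ and locally Lipschitz in $t$. It satisfies the Neumann condition and
\[
\partial_tv^h\ge\Delta v^h-v^h+e^{h\Delta}u .
\]
Multiplying by $g'(v^h)\phi\le0$, we obtain \eqref{ineq} for $g$, with $(e^{h\Delta}u,v^h)$ and $e^{h\Delta}v_0$ in place of $z$ and $v_0$. Here
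\[
Q_g=\tfrac{4(b-1)}{b}\big|\nabla g^{1/2}(v^h)\big|^2,\qquad J_g=2g^{1/2}(v^h)\nabla g^{1/2}(v^h).
\]
Choosing $\phi$ independent of $x$ bounds $\nabla g^{1/2}(v^h)$ in $L^2$ on bounded time intervals. As $h\to0$ we have $v^h\to v$ and $e^{h\Delta}u\to u$ in $L^1$ on such intervals. The claim follows by weak lower semicontinuity.
\end{proof}

The same argument shows that $(0,e^{t(\Delta-1)}v_0,0)$ is a conservative supersolution in the excluded case $u_0\equiv0$.

\subsection{One-sided limits of the \texorpdfstring{$u$}{u}-component}
The next lemma is related to the $L^1$ trace theory for parabolic equations in \cite{Po}.

\begin{lemma}\label{LemT}
After a modification on a null set of times, $u$ is left-continuous in measure on $(0,\infty)$ and has right limits $u(t+)\ge u(t)$ in measure. Moreover, $u(t)\to u_0$ in $L^1(\Omega)$ as $t\downarrow0$, and $t\mapsto\|u(t)\|_1$ is lower semicontinuous and at most $m$. For $0\le s<t$ and $0\le\phi\in C^1([s,t]\times\Ob)$,
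\begin{equation}\label{loc}
\io F(z(t))\phi(t)-\io F(z(s))\phi(s)\le\int_s^t\!\!\io\cR_F(z,\phi).
\end{equation}
\end{lemma}
\begin{proof}
Fix $n,l$ and put $w:=F(z)$. By \eqref{ineq} and the Riesz theorem, there is a nonnegative Radon measure $\sigma$ on $[0,\infty)\times\Ob$ such that $w$ is a weak solution of the no-flux problem
\[
\partial_tw-\Delta w=\nabla\cdot(J_F-\nabla w)+\big(F_v(z)(u-v)-Q_F\big)-\sigma,\qquad w(0)=F(z_0).
\]
On bounded time intervals, the first bracket is in $L^2$ and the second is in $L^1$. By linear theory and uniqueness, $w=w_1-w_2$ for a.a.\ $t$, where
\[
w_1\in C([0,\infty);L^1(\Omega)),\qquad w_1(0)=F(z_0),\qquad w_2(t)=\int_{[0,t)}e^{(t-s)\Delta}\sigma(ds).
\]
We take $w_1-w_2$ as the representative of $w$. Since $\sigma([s,t)\times\Ob)\to0$ as $s\uparrow t$, it is left-continuous in $L^1(\Omega)$, and so nonnegative at all times. Let $\sigma_t$ be the restriction of $\sigma$ to $\{t\}\times\Ob$. As $h\downarrow0$,
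\[
0\le w(t+h)=w(t)-e^{h\Delta}\sigma_t+o(1)\qquad\text{in }L^1(\Omega).
\]
Thus $\sigma_t\le w(t)\,dx$. In particular $\sigma_t\in L^1(\Omega)$, and $w(t+)=w(t)-\sigma_t\le w(t)$ exists in $L^1(\Omega)$ for every $t\ge0$.

Now fix $t$, and let $t'$ tend to $t$ from one side, avoiding a null set common to all $n,l$. Since $v$ is continuous in $L^1(\Omega)$, the function $(n-u(t'))_+$ converges in measure on $\{v(t)<l\}$. This holds for all $n,l$, and $|\{u(t')>n\}|\le m/n$. Hence $u(t')$ converges in measure on $\Omega$. We redefine $u(t)$ for $t>0$ as its left limit. Then $F(z(t))=w(t)$ for all $t,n,l$. So the one-sided limits exist without exceptional set, and $w(t+)\le w(t)$ gives $u(t+)\ge u(t)$.

Fatou's lemma yields the claims on $\|u(t)\|_1$. At $t=0$ we have $u(0+)\ge u_0$ and $\|u(0+)\|_1\le m$. Hence $u(0+)=u_0$, and the convergence holds in $L^1(\Omega)$ by Scheff\'e's lemma. Finally, cutting off $\phi$ in time gives \eqref{loc} with $z(s+)$ in place of $z(s)$, and $F(z(s+))\le F(z(s))$.
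\end{proof}

From now on we always use this representative. For $M\ge M_1$, taking $\phi=1$ in \eqref{loc} gives
\begin{equation}\label{mono}
\io F(z(t))\le\io F(z(s))+C(t-s)\qquad(0\le s\le t),
\end{equation}
where $C$ depends only on $F$ and $|\Omega|$.

\section{Smooth regularisations for (\ref{KS})}\label{SecReg}
We use the existence theorem of \cite{Z} in the form in which it is proved there.

\begin{proposition}[{\cite[Sections 3--5]{Z}}]\label{PropZ}
Assume \eqref{ass}, and let $a,b>2$ and $M>M_*$. Let $\chi_k\in C^2_c([0,\infty)^2)$ converge to $\chi$ locally uniformly. Let $0<u_{k0},v_{k0}\in W^{1,\infty}(\Omega)$ converge to $u_0,v_0$ in $L^1(\Omega)$ and a.e., with $\|v_{k0}\|_1\ge\|v_0\|_1$. Then \eqref{KS} with $c_k:=\chi_ku$ and data $(u_{k0},v_{k0})$ has a global, positive, bounded classical solution $z_k=(u_k,v_k)$. A subsequence converges a.e.\ to a pair $(u,v)$ which, together with some $\mu$, is a conservative supersolution with parameters $(a,b,M)$.
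\end{proposition}

We call such a triple a \emph{limit supersolution} and do not relabel the subsequence. We always arrange that $|c_k|\le|c|+1$, by approximating $\chi$ to within $1/k$ on $[0,k]^2$ and then cutting off inside this square. Note that $\|u_k(t)\|_1=\|u_{k0}\|_1\to m$ and that $\|v_k(t)\|_1$ is uniformly bounded.

\subsection{Mass does not concentrate instantly}
Let
\[
\beta_n(u):=\frac{n^a-\ub^a}{an^{a-1}}=\int_0^u\Big(1-\frac sn\Big)_+^{a-1}ds .
\]
Then $0\le\beta_n(u)\le\min\{u,n\}$, and $\beta_n(u)\uparrow u$ as $n\to\infty$.

\begin{lemma}\label{LemP}
For all $n\in\N$ and $\eta,T>0$ there is $\tau\in(0,1]$ such that
\[
\io\beta_n(u_k(t))\ge\io\beta_n(u_k(s))-\eta\qquad\text{for all }k\text{ and }0\le s\le t\le\min\{s+\tau,T\}.
\]
\end{lemma}
\begin{proof}
Put $g(v):=(1-v/l)_+^b$, so that $0\le1-g(v)\le bv/l$. Choose $l$ so large that
\[
\io\beta_n(u_k)\big(1-g(v_k)\big)\le\frac{nb}l\|v_k\|_1\le\frac\eta2\qquad\text{for all }k\text{ and all times.}
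\]
Take a number $M$ for which Lemma~\ref{LemQ} applies to every $c_k$. By \eqref{chain}, each $z_k$ satisfies \eqref{mono} with the same constant. Now $F$ is a positive multiple of $(M'-\beta_n(u))g(v)$ for a constant $M'$. Therefore
\[
\io\beta_n(u_k(t))\ge\io\beta_n(u_k(s))-\frac\eta2-C\|v_k(t)-v_k(s)\|_1-C(t-s).
\]
The $v_k$ are equicontinuous in $L^1(\Omega)$ on $[0,T]$, and the claim follows.
\end{proof}

\subsection{Small concentration implies boundedness}
\begin{lemma}\label{LemE}
Let $N\ge2$ and assume \eqref{crit}. There is $\varepsilon=\varepsilon(\Omega,K)\in(0,1)$ with the following property. Suppose that $s>0$, $\tau\in(0,1]$, $L\ge1$, and
\[
\io(u_k(t)-L)_+\le\varepsilon\qquad\text{for all }t\in[s,s+\tau]\text{ and all large }k .
\]
Then $u_k$, $v_k$ and $\nabla v_k$ are bounded on compact subsets of $(s,s+\tau]\times\Ob$, uniformly in $k$.
\end{lemma}
\begin{proof}
We drop the index $k$ and shift time so that $s=0$. Below, $C_1$ and $C_2$ depend only on $\Omega$ and $K$, whereas $C$ may also depend on $L$ and on the bound for $\|v\|_1$. Let $r\in(0,\tau]$ maximise $t^{N+1}(1+\|u(t)\|_\infty)$ over $[0,\tau]$, and put $h:=1+\|u(r)\|_\infty$. Then
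\[
1+u\le2^{N+1}h\qquad\text{on }[r/2,r]\times\Omega .
\]
We claim that $h\le Cr^{-(N+1)}$.

Split $u=\min\{u,L\}+(u-L)_+$ and apply \eqref{Duh} from time $r/2$. By \eqref{h2}, for $t\in[3r/4,r]$,
\begin{align*}
\|\nabla v(t)\|_\infty&\le Cr^{-\frac{N+1}2}+C_0\int_0^\infty\theta^{-1/2}\min\{2^{N+1}h,\;\varepsilon\theta^{-N/2}\}\,d\theta\\
&\le Cr^{-\frac{N+1}2}+C_1\varepsilon^{1/N}h^{1-1/N}.
\end{align*}
Here we split the integral at $(\varepsilon/h)^{2/N}$ and used $N\ge2$.

Put $\theta_0:=(4C_0\varepsilon/h)^{2/N}$. If $\theta_0>r/4$, then $h\le Cr^{-N/2}$ and the claim holds. Otherwise we apply the variation-of-constants formula for $u$ on $[r-\theta_0,r]$. By \eqref{h1}, \eqref{h3} and \eqref{crit},
\begin{align*}
h&\le1+L+C_0\theta_0^{-N/2}\varepsilon+2C_0\theta_0^{1/2}(K+1)(2^{N+1}h)^{2/N}\sup_{[3r/4,r]}\|\nabla v\|_\infty\\
&\le1+L+\frac h4+C_2\varepsilon^{2/N}h+Cr^{-\frac{N+1}2}h^{1/N}.
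\end{align*}
Fix $\varepsilon$ so that $C_2\varepsilon^{2/N}\le1/4$. Since $h^{1/N}\le h^{1/2}$, the claim follows.

By the choice of $r$, we conclude that $\|u(t)\|_\infty\le Ct^{-(N+1)}$ on $(0,\tau]$. The bounds for $v$ and $\nabla v$ follow from \eqref{Duh}, \eqref{h1} and \eqref{h2}.
\end{proof}

\subsection{A gap for the defect}
\begin{proposition}\label{PropGap}
Let $N\ge2$, assume \eqref{crit}, and put $\delta_0:=\varepsilon/2$. If a limit supersolution satisfies $\|u(t_*)\|_1>m-\delta_0$ at some $t_*>0$, then it is regular near $t_*$. In particular, for a.a.\ $t$ either $\mu(t)=0$ or $|\mu(t)|\ge\delta_0$.
\end{proposition}
\begin{proof}
Choose $n$ with $\io\beta_n(u(t_*))>m-\delta_0$. Let $\tau$ be given by Lemma~\ref{LemP} for $\eta=\delta_0$ and $T=t_*+1$. By left-continuity, there is a positive $s\in(t_*-\tau,t_*)$ such that $\io\beta_n(u(s))>m-\delta_0$ and $u_k(s)\to u(s)$ a.e. For large $k$ and all $t\in[s,s+\tau]$ we get
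\[
\io(u_k(t)-n)_+\le\|u_{k0}\|_1-\io\beta_n(u_k(t))\le\|u_{k0}\|_1-\io\beta_n(u_k(s))+\delta_0\le\varepsilon .
\]
By Lemma~\ref{LemE}, $z_k$ and $\nabla v_k$ are uniformly bounded near $t_*$. Testing the first equation with $u_k$ then bounds $\nabla u_k$ in $L^2$ there. Since $c_k(z_k)\to c(z)$ boundedly and a.e., we may pass to the limit in the weak formulation. Dominated convergence gives $\|u(t)\|_1=m$ near $t_*$, so that $\mu=0$ there.
\end{proof}

\section{Construction by restarting: proofs of Theorems \ref{ThSmall} and \ref{ThZero}}\label{SecEx}
\subsection{The restarting procedure}
Fix $a,b>2$, $M>M_*$, $\delta>0$, and a function $0\le\rho\in L^1(\Omega)$ with $\|\rho\|_1\in\{0,1\}$. Put $t_0:=0$ and $z^0:=z_0$.

Suppose that $t_j<\infty$ and $z^j=(u^j,v^j)$ are given, and let $m_j:=\|u^j\|_1$. Take a limit supersolution $(u,v,\mu)$ which starts from $z^j$ at time $t_j$. If $u^j\equiv0$, take instead the solution described after Lemma~\ref{LemV}. Define
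\[
t_{j+1}:=\inf\{t>t_j:\ \|u(t)\|_1\le m_j-\delta\}.
\]
If $t_{j+1}=\infty$, we stop. Otherwise Lemma~\ref{LemT} shows that $t_{j+1}>t_j$ and that
\[
d_{j+1}:=m_j-\|u(t_{j+1})\|_1\ge\delta .
\]
We then put
\[
z^{j+1}:=\big(u(t_{j+1})+d_{j+1}\rho,\ v(t_{j+1})\big).
\]
Thus the concentrated mass is discarded if $\rho=0$, and is returned with profile $\rho$ if $\|\rho\|_1=1$. By \eqref{Duh}, $v^{j+1}\not\equiv0$, and $\|u^{j+1}\|_1,\|v^{j+1}\|_1\le\hat m$.

From now on $(u,v,\mu)$ denotes the triple which equals the $j$th supersolution on $(t_j,t_{j+1}]$. Since each piece is conservative,
\begin{equation}\label{small}
|\mu(t)|=m_j-\|u(t)\|_1<\delta\qquad\text{for a.a.\ }t\in(t_j,t_{j+1}).
\end{equation}

\subsection{The restarts do not accumulate}
If $\rho=0$, then $m_{j+1}\le m_j-\delta$, so there are at most $m/\delta$ restarts.

Let $\|\rho\|_1=1$, so that $m_j=m$ for all $j$. Choose $r>0$ such that $A:=\{\rho\ge r\}$ has positive measure. Choose $n,l$ with $2\hat m/n+2\hat m/l\le|A|/2$, and define $F$ with $\max\{M(n,l),M_1\}$ in place of $M$. By Lemma~\ref{LemV}, inequality \eqref{mono} holds for this $F$ on each piece.

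By Chebyshev's inequality, $u(t_{j+1})\le n/2$ and $v(t_{j+1})\le l/2$ on a subset of $A$ of measure at least $|A|/2$. Since $F$ is convex and nonincreasing in $u$, on this subset
\[
F(z(t_{j+1}))-F(z^{j+1})\ge\gamma:=(l/2)^b\big((n/2)^a-(n/2-\delta r)_+^a\big)>0 .
\]
Elsewhere the difference is nonnegative. Together with \eqref{mono} this gives
\[
0\le\io F(z^j)\le\io F(z_0)+Ct_j-\tfrac12j\gamma|A| .
\]
Hence every bounded interval contains only finitely many $t_j$.

\subsection{Proof of Theorem \ref{ThSmall}}
We check that the triple is a supersolution, for either type of $\rho$. Conditions (i) and (iv) are clear, and (iii) holds because $v$ is continuous in $L^1(\Omega)$ across each $t_j$. For (ii), we sum \eqref{loc} over the pieces and obtain
\[
\io F(z_0)\phi(0)+\int_0^\infty\!\!\io\cR_F(z,\phi)\ge\sum_{j\ge1}\io\big(F(z(t_j))-F(z^j)\big)\phi(t_j)\ge0,
\]
because $F$ is nonincreasing in $u$. For $\rho=1/|\Omega|$ the supersolution is conservative, and \eqref{small} is the required bound.\qed

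\subsection{Proof of Theorem \ref{ThZero}}
Take $\delta=\delta_0$. By Proposition~\ref{PropGap}, the triple is regular on each $(t_j,t_{j+1})$. There $\mu=0$ and $\|u(t)\|_1=m_j$. The choice $\rho=1/|\Omega|$ proves (a).

For (b), take $\rho=0$. There are at most $m/\delta_0$ restarts, and the mass drops by $d_j\ge\delta_0$ at $t_j$. Since $u^j=u(t_j)$, Lemma~\ref{LemT} shows that $u$ is continuous in measure at each $t_j$, and hence everywhere. So $G(z)\in C([0,\infty);L^1(\Omega))$ for every $G\in\cG^2$. Identity \eqref{chain} holds on each $(t_j,t_{j+1})$, and $\cR_G(z,\phi)$ is integrable up to the endpoints by Remark~\ref{RemGrad}. Integrating and summing over $j$ gives equality in \eqref{ineq}.

For (c), we adapt the energy argument of \cite{NSY}. Suppose that $d_{j+1}<d<4\pi/\chi$. As $t\uparrow t_{j+1}$,
\[
\io(u(t)-L)_+=m_j-\io\min\{u(t),L\}\ \longrightarrow\ m_j-\io\min\{u(t_{j+1}),L\},
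\]
and the right-hand side tends to $d_{j+1}$ as $L\to\infty$. So there are $L\ge1$ and $s\in(t_j,t_{j+1})$ such that $w:=(u-L)_+$ satisfies $\|w(t)\|_1\le d$ on $[s,t_{j+1})$. On this interval the solution is classical and positive, and the free energy
\[
\mathcal F:=\io\Big(u\ln u-\chi uv+\frac\chi2|\nabla v|^2+\frac\chi2v^2\Big)
\]
is nonincreasing, its derivative being $-\io u|\nabla(\ln u-\chi v)|^2-\chi\io|\partial_tv|^2$.

Choose $\eta>0$ with $d\chi(1+\eta)(\frac1{8\pi}+\eta)\le\frac12$. For $0\le f\in H^1(\Omega)$, Jensen's inequality and the Moser--Trudinger inequality \cite{CY,NSY} give
\[
\io wf\le\io w\ln w+\|w\|_1\ln\io e^f+1,\qquad
\ln\io e^f\le\Big(\frac1{8\pi}+\eta\Big)\|\nabla f\|_2^2+C\big(1+\|f\|_1\big).
\]
Take $f=(1+\eta)\chi v$, and use $u\le L+w$ and $w\ln w\le u\ln u+1$. This yields
\[
\chi\io uv\le\frac1{1+\eta}\io u\ln u+\frac\chi2\|\nabla v\|_2^2+C .
\]
Hence $\frac\eta{1+\eta}\io u\ln u\le\mathcal F(s)+C$ on $[s,t_{j+1})$. By Vitali's theorem, $u(t)\to u(t_{j+1})$ in $L^1(\Omega)$. Thus $d_{j+1}=0$, which contradicts $d_{j+1}\ge\delta_0$.\qed

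\section{Classical solutions to (\ref{KS}): proof of Theorem \ref{ThWS}}\label{SecCl}
\subsection{A relative entropy}
Choose integers $n\ge\max U+2$ and $l\ge\max V+2$. By Lemma~\ref{LemV} we may assume $M(n,l)\ge M_1$. On $B:=[0,n-1]\times[0,l-1]$ the function $F$ is smooth and uniformly convex, $F_u$ and $F_v$ are negative, and $Q_F(z;\xi)\ge|\xi|^2/C$. Put $y:=z-Z$, and note that $|y|\ge1$ whenever $z\notin B$. Define
\[
\phi:=-\frac1{F_u(Z)}>0,\qquad\psi:=-\phi F_v(Z)>0,\qquad\kappa:=\phi F(Z)+U+\psi V,
\]
and
\begin{equation}\label{H}
H:=\phi\big(F(z)-F(Z)-DF(Z)\cdot y\big)=\phi F(z)+u+\psi v-\kappa .
\end{equation}
The weight $\phi$ is chosen so that $u$ appears with the constant coefficient $1$. This is what allows us to use the mass inequality in place of a weak form of the $u$-equation.

Since $F$ is convex, uniformly so on $B$, and $DF$ is bounded and Lipschitz,
\begin{equation}\label{equiv}
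\omega(y)/C\le H\le C\omega(y).
\end{equation}
The weights are smooth functions of $Z$. Therefore $\partial_\nu\psi=0$, and
\[
|\nabla\phi|+|\nabla\psi|\le C|\nabla Z|,\qquad|\partial_t\phi|+|\Delta\psi|\le C\Lambda .
\]
Let
\[
E(t):=\io H(t)+|\mu(t)|,\qquad Y(t):=\io\big(\phi F(z)+\psi v-\kappa\big)(t).
\]
By (iv) and \eqref{H},
\begin{equation}\label{EY}
E(t)\le Y(t)+m\quad\text{for a.a.\ }t,\qquad\io H(0)=Y(0)+m .
\end{equation}

\subsection{The evolution inequality}
Put
\[
P=(P_1,P_2):=\phi\big(DF(z)-DF(Z)\big)=\big(\phi F_u(z)+1,\ \phi F_v(z)+\psi\big).
\]
By Remark~\ref{RemGrad}, $P$ is bounded and belongs to $L^2(s,T;H^1(\Omega))$ for each $s>0$. The chain rule gives
\begin{equation}\label{id}
\phi Q_F+J_F\cdot\nabla\phi+\nabla\psi\cdot\nabla v=\nabla P_1\cdot(\nabla u-c(z)\nabla v)+\nabla P_2\cdot\nabla v .
\end{equation}
Testing the system for $Z$ with $P$ gives
\[
0=\io\Big(P\cdot\partial_tZ+\nabla P_1\cdot(\nabla U-c(Z)\nabla V)+\nabla P_2\cdot\nabla V-P_2(U-V)\Big).
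\]
We integrate this identity over $[s,t]\subset(0,T]$, and add \eqref{loc} with the test function $\phi$ and (iii) with the test function $\psi$. Using \eqref{id}, we arrive at
\begin{equation}\label{Yineq}
Y(t)-Y(s)\le\int_s^t\Big(\io(I_1+I_2+I_3)+\int_{\Ob}\psi\,d\mu\Big),
\end{equation}
where
\begin{align*}
I_1&:=F(z)\partial_t\phi+v\partial_t\psi-\partial_t\kappa+P\cdot\partial_tZ,\\
I_2&:=P_2(y_1-y_2),\\
I_3&:=-\nabla P_1\cdot\big(\nabla y_1-c(z)\nabla v+c(Z)\nabla V\big)-\nabla P_2\cdot\nabla y_2 .
\end{align*}

\subsection{Estimates of the remainders}
Differentiating both expressions in \eqref{H} with respect to $t$ at fixed $z$, we find
\[
I_1=\frac{\partial_t\phi}\phi H+\phi\,\partial_tZ\cdot\big(DF(z)-DF(Z)-D^2F(Z)y\big).
\]
The last bracket is $O(|y|^2)$ for $z\in B$ and $O(|y|)$ otherwise. Moreover, $|P|\le C\min\{1,|y|\}$. By \eqref{equiv},
\begin{equation}\label{I12}
|I_1|+|I_2|\le C\Lambda H .
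\end{equation}

On $\{z\in B\}$, the Lipschitz continuity of $D^2F$ and $c$ on $B$ gives
\begin{align*}
\nabla P&=\phi D^2F(z)\nabla y+O(|\nabla Z||y|),\\
\nabla y_1-c(z)\nabla v+c(Z)\nabla V&=\nabla y_1-c(z)\nabla y_2+O(|\nabla Z||y|).
\end{align*}
Hence, on this set, Young's inequality yields
\[
I_3\le-\phi Q_F(z;\nabla y)+C|\nabla Z||y||\nabla y|+C|\nabla Z|^2|y|^2\le C\Lambda|y|^2\le C\Lambda H .
\]

On $\{z\notin B\}$ we have $H\ge1/C$. By \eqref{Q2}, $|J_F|\le CQ_F^{1/2}$ and $|\nabla P|\le C(Q_F^{1/2}+|\nabla Z|)$. So \eqref{id} gives
\[
I_3+\nabla\psi\cdot\nabla v\le-\phi Q_F+C|\nabla Z|Q_F^{1/2}+C|\nabla Z|^2 .
\]
Where $v\le l-1$, inequality \eqref{Q1} gives $|\nabla v|^2\le CQ_F$, so that $\nabla\psi\cdot\nabla v$ can be absorbed in the same way. Combining the two cases, we obtain a.e.
\[
I_3\le C\Lambda H-\nabla\psi\cdot\nabla(v-l+1)_+ .
\]
We integrate the last term by parts, using $\partial_\nu\psi=0$. Since $(v-l+1)_+\le|y|\mathbf 1_{\{|y|\ge1\}}\le CH$, it follows that
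\begin{equation}\label{I3}
\io I_3\le C\Lambda\io H+\io(v-l+1)_+\Delta\psi\le C\Lambda\io H .
\end{equation}

\subsection{Conclusion}
Since $\int_{\Ob}\psi\,d\mu\le C|\mu|$, estimates \eqref{Yineq}--\eqref{I3} give
\[
Y(t)\le Y(s)+C\int_s^t\Lambda E .
\]
By Lemmas~\ref{LemV} and~\ref{LemT}, $Y(s)\to Y(0)$ as $s\downarrow0$. In view of \eqref{EY},
\[
E(t)\le\io H(0)+C\int_0^t\Lambda E\qquad\text{for a.a.\ }t\in(0,T).
\]
As $E$ is bounded and $\Lambda\in L^1(0,T)$, Gronwall's lemma and \eqref{equiv} complete the proof.\qed

\begin{remark}[Sharpness]
(1) Uniqueness cannot be extended beyond blow-up. Let $N\ge2$ and $\chi\in C^1$, assume \eqref{crit}, and let $Z$ be a classical solution which is $C^{1,2}$ up to $t=0$ and whose first component becomes unbounded at $T_{\max}<\infty$. By Theorem~\ref{ThWS} and Proposition~\ref{PropGap}, the first restart in the proof of Theorem~\ref{ThZero} occurs at $T_{\max}$. Different profiles $\rho$ give different values of $u(T_{\max}+)$. Hence a continuum of conservative supersolutions with $\mu=0$ emanates from $Z(0)$.

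(2) Theorem~\ref{ThZero}(b) is false for the minimal model in a ball when $N\ge3$. There, classical solutions of arbitrarily small mass blow up \cite{W13}. Taking such a solution at a positive time as initial datum, we see from Theorem~\ref{ThWS} that every supersolution has an exceptional time, even though $m<\delta_0$. Whether supersolutions with $\mu=0$ always exist in this case remains open.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BF} J. B\v{r}ezina and E. Feireisl, \emph{Measure-valued solutions to the complete Euler system}, arXiv:1702.04870.
\bibitem{Cao} X. Cao, \emph{An interpolation inequality and its application in Keller--Segel model}, preprint, 2017.
\bibitem{CY} S.-Y. A. Chang and P. C. Yang, \emph{Conformal deformation of metrics on $S^2$}, J. Differential Geom. 27 (1988), 259--296.
\bibitem{CJ} X. Chen and A. J\"ungel, \emph{Weak-strong uniqueness of renormalized solutions to reaction-cross-diffusion systems}, arXiv:1805.02950.
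\bibitem{DS} J. Dolbeault and C. Schmeiser, \emph{The two-dimensional Keller--Segel model after blow-up}, Discrete Contin. Dyn. Syst. 25 (2009), 109--121.
\bibitem{FJL} E. Feireisl, A. J\"ungel and M. Luk\'a\v{c}ov\'a-Medvi\v{d}ov\'a, \emph{Maximal dissipation and well-posedness of the Euler system of gas dynamics}, arXiv:2501.05134.
\bibitem{Fi} J. Fischer, \emph{Weak-strong uniqueness of solutions to entropy-dissipating reaction-diffusion equations}, Nonlinear Anal. 159 (2017), 181--207.
\bibitem{Fu} M. Fuest, \emph{Strong convergence of weighted gradients in parabolic equations and applications to global generalized solvability of cross-diffusive systems}, arXiv:2202.00317.
\bibitem{HW} F. Heihoff and M. Winkler, \emph{Refined temporal asymptotics near blow-up points in the planar Keller--Segel system}, arXiv:2604.13300.
\bibitem{HV} M. A. Herrero and J. J. L. Vel\'azquez, \emph{A blow-up mechanism for a chemotaxis model}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 24 (1997), 633--683.
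\bibitem{KS} E. F. Keller and L. A. Segel, \emph{Initiation of slime mold aggregation viewed as an instability}, J. Theoret. Biol. 26 (1970), 399--415.
\bibitem{LSU} O. A. Lady\v{z}enskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{La} J. Lankeit, \emph{Immediate smoothing and global solutions for initial data in $L^1\times W^{1,2}$ in a Keller--Segel system with logistic terms in 2D}, arXiv:2003.02644.
\bibitem{LW} J. Lankeit and M. Winkler, \emph{A generalized solution concept for the Keller--Segel system with logarithmic sensitivity: global solvability for large nonradial data}, NoDEA 24 (2017), Art.~49.
\bibitem{LSV} S. Luckhaus, Y. Sugiyama and J. J. L. Vel\'azquez, \emph{Measure valued solutions of the 2D Keller--Segel system}, Arch. Ration. Mech. Anal. 206 (2012), 31--80.
\bibitem{NSS} T. Nagai, T. Senba and T. Suzuki, \emph{Chemotactic collapse in a parabolic system of mathematical biology}, Hiroshima Math. J. 30 (2000), 463--497.
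\bibitem{NSY} T. Nagai, T. Senba and K. Yoshida, \emph{Application of the Trudinger--Moser inequality to a parabolic system of chemotaxis}, Funkcial. Ekvac. 40 (1997), 411--433.
\bibitem{Po} A. Porretta, \emph{Existence results for nonlinear parabolic equations via strong convergence of truncations}, Ann. Mat. Pura Appl. 177 (1999), 143--172.
\bibitem{St} M. Struwe, \emph{On the evolution of harmonic mappings of Riemannian surfaces}, Comment. Math. Helv. 60 (1985), 558--581.
\bibitem{W10} M. Winkler, \emph{Aggregation vs.\ global diffusive behavior in the higher-dimensional Keller--Segel model}, J. Differential Equations 248 (2010), 2889--2905.
\bibitem{W13} M. Winkler, \emph{Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller--Segel system}, J. Math. Pures Appl. 100 (2013), 748--767.
\bibitem{W15} M. Winkler, \emph{Large-data global generalized solutions in a chemotaxis system with tensor-valued sensitivities}, SIAM J. Math. Anal. 47 (2015), 3092--3115.
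\bibitem{W20} M. Winkler, \emph{Blow-up profiles and life beyond blow-up in the fully parabolic Keller--Segel system}, J. Anal. Math. 141 (2020), 585--624.
\bibitem{W23} M. Winkler, \emph{$L^1$ solutions to parabolic Keller--Segel systems involving arbitrary superlinear degradation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 24 (2023), 141--172.
\bibitem{Z} A. Zhigun, \emph{Generalised global supersolutions with mass control for systems with taxis}, SIAM J. Math. Anal. 51 (2019), 2425--2443.
\end{thebibliography}
\end{document}
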